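\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[prop]{ }
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Modularity of Schur indices]{Schur indices of superconformal gauge theories satisfy modular differential equations}
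\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\begin{para}
Let $G$ be a compact connected semisimple Lie group of rank $r\geq1$. Let $\Lambda$ be the cocharacter lattice of a maximal torus, $\ft=\Lambda\otimes\R$, $\Phi$ the set of roots and $W$ the Weyl group. Let $M$ be a finite dimensional complex symplectic representation of $G$, with multiset of weights $\Psi$. The pair $(G,M)$ is called \emph{conformal} if
\begin{equation}\label{eq:conf}
\sum_{\mu\in\Psi}\mu(u)^2=2\sum_{\beta\in\Phi}\beta(u)^2,\qquad u\in\ft .
\end{equation}
Conformal pairs are the data defining Lagrangian $\mathcal N=2$ superconformal field theories in four dimensions. For $\tau\in\HH$ write $q^s=e^{2\pi i s\tau}$, $z^\mu=e^{2\pi i\mu(u)}$ and $(a;q)=\prod_{n\geq0}(1-aq^n)$, and put
\begin{equation}\label{eq:F}
F(u,\tau)=q^{\kappa}\,\frac{\prod_{\beta\in\Phi}(1-z^\beta)(qz^\beta;q)^2}{\prod_{\mu\in\Psi}(q^{1/2}z^\mu;q)},\qquad \kappa=\frac{|\Phi|}{12}+\frac{|\Psi|}{48}.
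\end{equation}
The normalised \emph{Schur index} of the theory \cite{GRRY} is
\begin{equation}\label{eq:index}
\cI(\tau)=\frac{\eta(\tau)^{2r}}{|W|}\int_{\ft/\Lambda}F(u,\tau)\,du .
\end{equation}
It is the supercharacter, including the factor $q^{-C/24}$, of a vertex algebra of central charge $C=-2\dim G-\frac12\dim M$, namely the BRST reduction by $G$ of the $\beta\gamma$ system on $M$ \cite{BLLPRR}.

Let $D_k=q\frac{d}{dq}-\frac{k}{12}E_2$ be the Serre derivative and $D^n=D_{2n-2}\cdots D_2D_0$. A \emph{monic modular differential equation} is an equation
\[
\bigl(D^n+f_1D^{n-1}+\dots+f_n\bigr)y=0,
\]
where $f_j$ is a holomorphic modular form of weight $2j$ for $SL(2,\Z)$. Beem and Rastelli \cite{BR} conjectured that the Schur index of every $\mathcal N=2$ superconformal theory satisfies such an equation, allowing coefficients of level two when half-integral powers of $q$ occur.

By the theorem of Arakawa and Kawasetsu \cite{AK}, which builds on Zhu's work \cite{Zhu}, such an equation follows if the vertex algebra is quasi-lisse; see \cite{AvEL} for recent results under hypotheses of this kind. That approach applies to theories of class $\mathcal S$ in genus zero \cite{Ar}, but the BRST reductions above are not known to be quasi-lisse in general. The other approach has been to evaluate \eqref{eq:index}. This was done for $\mathcal N=4$ theories with unitary gauge group \cite{BDF,Hu}, and for class $\mathcal S$ theories of type $A_1$ and further examples \cite{BSR,PP}. See also the Bethe ansatz type formula of \cite{LP}.
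\end{para}

\begin{para}
Deb and Razamat \cite{DR} introduced a one parameter deformation of the index, the \emph{generalised Schur partition function}. Up to a factor depending only on $\alpha$ it is
\begin{equation}\label{eq:Z}
Z(\tau,\alpha)=\eta(\tau)^{2r}\int_{\ft/\Lambda}F(u,\tau)^\alpha\,du,\qquad \re\alpha>0,
\end{equation}
with the branch specified in \ref{no:branch}. At special values of $\alpha$ it was observed to reproduce the indices of theories with no Lagrangian. Deb \cite{Deb} conjectured that $Z$ satisfies a modular differential equation whose order does not depend on $\alpha$. Chandra, Mukhi and Singh \cite{CMS} proved this for $USp(2N)$ with $2N+2$ fundamental hypermultiplets.

In this article we prove both conjectures for all Lagrangian theories. We also show that the coefficients can be taken to be polynomial in $\alpha$, so that no value of $\alpha$ has to be excluded.

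\begin{thmA}
Let $(G,M)$ be a conformal pair. There exist $n\geq1$ and $f_1,\dots,f_n\in\C[\alpha,E_4,E_6]$, with $f_j$ of modular weight $2j$, such that the following hold.
\begin{enumerate}
\item For all $\tau\in\HH$ and $\re\alpha>0$,
\begin{equation}\label{eq:main}
\bigl(D^n+f_1(\alpha)D^{n-1}+\dots+f_n(\alpha)\bigr)Z(\tau,\alpha)=0 .
\end{equation}
\item The Schur index $\cI$ satisfies the monic modular differential equation obtained by putting $\alpha=1$.
\item For each such $\alpha$, the functions $Z(\gamma\tau,\alpha)$, $\gamma\in SL(2,\Z)$, span a space of dimension at most $n$.
\end{enumerate}
\end{thmA}
\end{para}

\begin{para}
The presentation, including the use of $\zeta$, follows the work of Heluani and Van Ekeren \cite{HV} on supertraces with a $U(1)$ insertion. They show that such a trace annihilates a submodule defined by means of meromorphic Jacobi forms. They express its derivative in $\tau$ by inserting the quasi-periodic function $\zeta$, and the resulting connection is equivariant for the Jacobi group. Finally the quotient is finite over a Noetherian ring, and this produces differential equations.

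The integrand \eqref{eq:F} is, up to a power of $\eta$, a supertrace of free fields with $r$ such insertions, and \eqref{eq:conf} says that its Jacobi index is zero. We carry out the same three steps for the integral \eqref{eq:Z}. In \cite{HV} finiteness is a consequence of $C_2$-cofiniteness, which is not available here. We obtain it instead from logarithmic de Rham cohomology of a proper family over the compactified modular curve. What makes this work is that the zeros and poles of $F$ form an arrangement which degenerates only at the cusps. The logarithmic Gauss--Manin connection is that of Katz and Oda \cite{KO,Ka}. Integrals of complex powers of theta functions have been studied before, notably by Felder and Varchenko \cite{FV}.
\end{para}

\begin{para}
The appendix is independent of Sections \ref{sec:family}--\ref{sec:modularity}, apart from formula \eqref{eq:Ftheta}. It describes the index itself in terms of quasi-Jacobi forms, the class of functions used in the appendix of \cite{HV}. It also treats the theories of class $\mathcal S$, most of which are not Lagrangian.

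\begin{thmB}\hfill
\begin{enumerate}
\item For every conformal pair, $\cI$ is a weakly holomorphic quasimodular form of mixed weight for a congruence subgroup. The index with flavour fugacities is a quasi-Jacobi form, in the sense of \ref{no:Q}, divided by an explicit product of theta functions.
\item Consider a theory of class $\mathcal S$ of any simply laced type and genus $g$, with regular untwisted punctures, satisfying the convergence condition \eqref{eq:good}. Its normalised Schur index is a weakly holomorphic quasimodular form of mixed weight for a congruence subgroup. If $g\geq1$ it satisfies a monic modular differential equation.
\end{enumerate}
\end{thmB}

Condition \eqref{eq:good} holds automatically if $g\geq2$, and if $g=1$ and there is a nontrivial puncture. The difference equation used in the proof is the one employed in \cite{GM,OP} for poles along the diagonals $u_i=u_j$, and in \cite{PP} for Schur indices.

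We do not prove that the vertex algebras concerned are quasi-lisse, and we make no claim about the least possible order of the equations. Theories which are neither Lagrangian nor of the type in Theorem B are not treated.
\end{para}

\begin{para}
Section \ref{sec:prelim} fixes notation for theta functions and modular forms. In Section \ref{sec:family} we construct the family on which $F$ lives and compactify it. In Section \ref{sec:integral} we show that integration against $F^\alpha$ factors through a quotient of a ring of Jacobi forms. Section \ref{sec:connection} describes the connection on this quotient, and Section \ref{sec:modularity} contains the finiteness statement and the proof of Theorem A. Section \ref{sec:examples} gives examples.
\end{para}

\section{Preliminaries on theta functions and modular forms}\label{sec:prelim}

\begin{para}
For $u\in\C$ and $z=e^{2\pi iu}$ put
\[
\vt_1(u)=2q^{1/12}\sin(\pi u)\,(qz;q)(qz^{-1};q),\qquad
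\vt_4(u)=q^{-1/24}(q^{1/2}z;q)(q^{1/2}z^{-1};q).
\]
These are Jacobi's functions $\theta_1,\theta_4$ divided by $\eta$. We have $\vt_1'(0)=2\pi\eta^2$ and $\vt_4(u)=-ie^{\pi iu}q^{1/8}\vt_1(u+\tau/2)$. For $k,l\in\Z$,
\begin{equation}\label{eq:ell}
\vt_1(u+l+k\tau)=(-1)^{k+l}q^{-k^2/2}z^{-k}\vt_1(u),\qquad
\vt_4(u+l+k\tau)=(-1)^{k}q^{-k^2/2}z^{-k}\vt_4(u).
\end{equation}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ write $j=c\tau+d$. If $\gamma\in\Gamma(2)$ then both functions satisfy
\begin{equation}\label{eq:mod}
\vt(u/j,\gamma\tau)^{24}=e^{24\pi icu^2/j}\,\vt(u,\tau)^{24}.
\end{equation}
The function $\zeta=\vt_1'/\vt_1$ satisfies, for all $\gamma\in SL(2,\Z)$,
\begin{equation}\label{eq:zeta}
\zeta(u+l+k\tau)=\zeta(u)-2\pi ik,\qquad \zeta(u/j,\gamma\tau)=j\zeta(u,\tau)+2\pi icu,\qquad \zeta'=-\wp-\tfrac{\pi^2}{3}E_2 .
\end{equation}
The coefficient of $u^{2k-1}$ in the odd power series $\zeta(u)-1/u$ is a constant multiple of $E_{2k}$.
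\end{para}

\begin{para}\label{no:torsion}
Let $(a,b)\in\Q^2\setminus\Z^2$. Then $\zeta(a+b\tau)+2\pi ib$ and $\wp^{(k)}(a+b\tau)$ are modular forms of weights $1$ and $k+2$ for some $\Gamma(N)$. The function $q^{b^2/2}\vt_1(a+b\tau)$ is a constant multiple of a Siegel function. It is a \emph{modular unit}, that is, a modular function for some $\Gamma(N)$ with zeros and poles only at the cusps \cite[Ch.~2]{KL}.
\end{para}

\begin{para}\label{no:curve}
For $N\geq3$ let $Y=\Gamma(N)\backslash\HH$, let $S$ be its compactification and $S_\infty=S\setminus Y$. The Hodge bundle $\omega$ on $S$ is ample, its $k$-th power has the space $M_k(N)$ of modular forms as global sections, and $dq/q$ identifies $\omega^2$ with $\Omega^1_S(\log S_\infty)$. Under this identification $D_k$ is a connection on $\omega^k$ with logarithmic poles along $S_\infty$. Since $E_4$ and $E_6$ have no common zero on $S$, the ring $M_*(N)$ is a finite module over $\C[E_4,E_6]$.

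We grade $A=\C[\alpha,E_4,E_6]$ by weight, with $\alpha$ in degree $0$.
\end{para}

\begin{lem}\label{lem:noeth}
Let $K$ be a finitely generated graded $A$-module and let $s_m\in K_{2m}$ for $m\geq0$. There exist $n\geq1$ and $f_j\in A_{2j}$ with $s_n+f_1s_{n-1}+\dots+f_ns_0=0$. The same holds with $\C[E_4,E_6]$ in place of $A$.
\end{lem}

\begin{proof}
The submodules generated by $s_0,\dots,s_m$ stabilise, because the ring is Noetherian. Take the component of degree $2n$ of the resulting relation.
\end{proof}

\section{Families of elliptic arrangements}\label{sec:family}

\begin{para}
As $M$ is symplectic we can write $\Psi=\Psi_+\sqcup(-\Psi_+)$. Then
\begin{equation}\label{eq:Ftheta}
F(u,\tau)=\frac{\prod_{\beta>0}\vt_1(\beta(u))^2}{\prod_{\mu\in\Psi_+}\vt_4(\mu(u))},\qquad\text{and \eqref{eq:conf} reads}\qquad \sum_{\mu\in\Psi_+}\mu^2=2\sum_{\beta>0}\beta^2 .
\end{equation}
This is a meromorphic function on $\ft_\C\times\HH$, invariant under translation by $\Lambda$. Translate $u$ by $\tau\lambda$ with $\lambda\in\Lambda$. The exponential factors in \eqref{eq:ell} cancel by \eqref{eq:Ftheta}. The sign is $(-1)^{\sum_{\Psi_+}\mu(\lambda)}=(-1)^{\sum_{\Psi_+}\mu(\lambda)^2}=1$. So $F$ is periodic under $\Lambda+\tau\Lambda$. Likewise \eqref{eq:mod} shows that $F^{24}$ is invariant under $(u,\tau)\mapsto(u/j,\gamma\tau)$ for $\gamma\in\Gamma(2)$.
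\end{para}

\begin{para}\label{no:strata}
Write $u=x+\tau y$ with $x,y\in\ft$. The zeros and poles of $F$ lie on the union $\cD$ of the loci
\[
\bigl\{\beta(x),\beta(y)\in\Z\bigr\},\quad\beta\in\Phi,\qquad\qquad
\bigl\{\mu(x)\in\Z,\ \mu(y)\in\tfrac12+\Z\bigr\},\quad0\neq\mu\in\Psi .
\]
These conditions do not involve $\tau$. A connected component in $(\ft/\Lambda)^2$ of an intersection of such loci will be called a \emph{stratum}. There are finitely many strata, and each is a translate by a torsion point of $(\Lambda'\otimes\R/\Z)^2$ for a primitive sublattice $\Lambda'\subset\Lambda$. Fix an even $N\geq4$ such that each stratum, and also the complement of $\cD$, contains a point of order dividing $N$.

Let $\cE\to Y$ be the universal elliptic curve of level $N$ and put $X=\Lambda\otimes\cE$. Analytically $X$ is the quotient of $\ft_\C\times\HH$ by the Jacobi group $\Gamma(N)\ltimes\Lambda^2$. Each stratum defines a translate of an abelian subscheme of $X$ by a torsion section. Hence $\cD$ is an algebraic divisor on $X$. Put $U=X\setminus\cD$.

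The variety $U$ is affine. Indeed the simple roots $\beta_1,\dots,\beta_r$ define a finite map from $X$ to the $r$-th fibre power of $\cE$, and $U$ is the complement of a Cartier divisor in the preimage of the $r$-th fibre power of $\cE\setminus0$, which is affine.
\end{para}

\begin{lem}\label{lem:unit}
The function $F^{24}$ is an invertible regular function on the algebraic variety $U$.
\end{lem}

\begin{proof}
It is a meromorphic function on $X$ whose divisor is algebraic and supported on $\cD$. This divisor is principal on each fibre. By the seesaw theorem it differs by a combination of fibres from the divisor of a rational function $F_1$. Thus $F^{24}/F_1$ comes from a meromorphic function on $Y$.

Evaluate it on a torsion section $u=x_0+\tau y_0$ contained in $U$. By \ref{no:torsion}, each factor $\vt(\lambda(u))$ in \eqref{eq:Ftheta} becomes $q^{-\lambda(y_0)^2/2}$ times a modular unit. The powers of $q$ cancel by \eqref{eq:Ftheta}. So $F^{24}/F_1$ is meromorphic at the cusps, hence rational.
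\end{proof}

\begin{prop}\label{prop:model}
There exist a smooth projective variety $\bar X$, a simple normal crossing divisor $\bar\cD$ with $\bar X\setminus\bar\cD=U$, and a morphism $p:\bar X\to S$ extending $U\to Y$, with the following properties.
\begin{enumerate}
\item The identity of $U$ extends to a morphism $p^{-1}(Y)\to X$.
\item The line bundle $p^*\Omega^1_S(\log S_\infty)$ is a subbundle of $\Omega^1_{\bar X}(\log\bar\cD)$.
\end{enumerate}
\end{prop}

\begin{proof}
Blow up the strata of $X$ of smallest dimension, then the strict transforms of those of the next dimension, and so on. Call the result $\widetilde X$. Near a point $(x_0+\tau_0y_0,\tau_0)$, the coordinates $(u-x_0-\tau y_0,\tau)$ identify $(X,\cD)$ with the product of a disc in $\HH$ and a fixed arrangement of linear hyperplanes in $\ft_\C$. In these coordinates $\widetilde X$ is the product of the disc with the maximal wonderful model of that arrangement, which is smooth and has simple normal crossing boundary \cite{DP}. Therefore $\widetilde X$ is smooth and projective over $Y$, the preimage of $\cD$ has simple normal crossings, and all intersections of its components are smooth over $Y$. This gives (2) over $Y$.

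Take the closure of $\widetilde X$ in some $\mathbb P^m\times S$. In characteristic zero a pair has a log resolution which is an isomorphism over its simple normal crossing locus \cite[Thm.~10.45]{Ko}. Applying this to the closure and the complement of $U$ in it, we obtain $(\bar X,\bar\cD)$ with $p^{-1}(Y)=\widetilde X$.

Let $t$ be a local parameter at a cusp. Near a point above the cusp we have $t=h\prod x_i^{m_i}$, where $h$ is a unit, the $x_i$ are local equations of components of $\bar\cD$, and some $m_i>0$. The form $dt/t$ has a nonzero residue along that component, so it does not vanish at the point as a section of $\Omega^1_{\bar X}(\log\bar\cD)$. This gives (2) over $S_\infty$.
\end{proof}

\section{The integral}\label{sec:integral}

\begin{para}\label{no:branch}
Put $J(u)=\prod_{\beta>0}4\sin^2\pi\beta(u)$, which is nonnegative on $\ft$. For $u\in\ft$ we have $F=q^\kappa Je^{\psi}$, where
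\[
\psi=2\sum_{\beta\in\Phi}\log(qz^\beta;q)-\sum_{\mu\in\Psi}\log(q^{1/2}z^\mu;q)
\]
is defined using the power series of $\log(1-w)$. The function $\psi$ is holomorphic near $\ft\times\HH$ and $\Lambda$-periodic. We set $F^\alpha=q^{\kappa\alpha}J^\alpha e^{\alpha\psi}$. Then \eqref{eq:Z} is holomorphic for $\tau\in\HH$ and $\re\alpha>0$.
\end{para}

\begin{para}
Let $R_k=H^0(U,\omega^k)$ and $R=\bigoplus_{k\in\Z}R_k$. An element of $R_k$ is a meromorphic Jacobi form $a(u,\tau)$ of weight $k$, index zero and level $N$, which is algebraic and has poles only along $\cD$ and at the cusps. Let $\partial_1,\dots,\partial_r$ be the constant vector fields on $\ft_\C$ with $\partial_i\beta_l=\delta_{il}$. They map $R_k$ to $R_{k+1}$, and $\partial_i\log F\in R_1$ by Lemma \ref{lem:unit}. Define
\[
O_k=\sum_{i=1}^r(\partial_i+\alpha\,\partial_i\log F)\,R_{k-1}[\alpha],\qquad H_k=R_k[\alpha]/O_k .
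\]
The relative $r$-forms on $U$ are the forms $a\,du$ with $a\in R_r$. Let $\cH_U$ be the $r$-th relative de Rham cohomology sheaf of $U/Y$ with coefficients in $\C[\alpha]$, taken with respect to the differential
\[
d_\alpha=d+\alpha\,d\log F\wedge .
\]
Since $U$ and $Y$ are affine, $a\mapsto a\,du$ identifies
\begin{equation}\label{eq:HU}
H_k=H^0(Y,\cH_U\otimes\omega^{k-r}).
\end{equation}
\end{para}

\begin{para}
The only components of $\cD$ which meet $\ft\times\HH$ are the walls $\beta(u)\in\Z$. So for $a\in R[\alpha]$ there is an $m$ such that $J^ma$ is holomorphic near $\ft\times\HH$. For $\re\alpha>m+1$ the function $aF^\alpha$ is then continuously differentiable on $\ft/\Lambda\times\HH$. We put
\[
\varphi(a)=\eta^{2r}\int_{\ft/\Lambda}aF^\alpha\,du .
\]
Identities involving $\varphi$ are understood to hold for all $\tau$ and all sufficiently large $\re\alpha$. The map $\varphi$ is $A$-linear and $\varphi(1)=Z$.
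\end{para}

\begin{prop}\label{prop:kill}
We have $\varphi(O_k)=0$ for every $k$.
\end{prop}

\begin{proof}
We have $(\partial_ia+\alpha a\,\partial_i\log F)F^\alpha=\partial_i(aF^\alpha)$. The derivative of a continuously differentiable function on a torus has integral zero.
\end{proof}

\section{The connection}\label{sec:connection}

\begin{para}
The derivative in $\tau$ of an elliptic function is not elliptic. The defect is the same as that of $\zeta$, so we consider the vector field
\[
\xi=\partial_\tau-\frac1{2\pi i}\sum_{i=1}^r\zeta(\beta_i(u))\,\partial_i .
\]
\end{para}

\begin{lem}\label{lem:xi}
The vector field $\xi$ is an algebraic section of $T_U\otimes\omega^2$. Consequently $\delta_k=\frac1{2\pi i}\xi-\frac k{12}E_2$ maps $R_k$ to $R_{k+2}$.
\end{lem}

\begin{proof}
In the coordinate $u'=u+\tau\lambda$, $\lambda\in\Lambda$, the field $\partial_\tau$ is replaced by $\partial_\tau-\sum\beta_i(\lambda)\partial_i$. By \eqref{eq:zeta} the second term of $\xi$ changes by the opposite amount. In the coordinates $(u',\tau')=(u/j,\gamma\tau)$ we have
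\[
\partial_{\tau'}=j^2\partial_\tau+cj\sum_i\beta_i(u)\partial_i,\qquad\partial_i'=j\partial_i ,
\]
and \eqref{eq:zeta} gives $\xi'=j^2\xi$. Thus $\xi$ is a holomorphic section of $T_U\otimes\omega^2$.

Now $\delta_2\,\wp(\beta_i(u))$ is an even elliptic function of $\beta_i(u)$, of weight $4$ for $SL(2,\Z)$. Its only pole is at the origin and has order $4$, and its Laurent coefficients are holomorphic at the cusp. It is therefore a linear combination of $\wp(\beta_i(u))^2$ and $E_4$. Let $f$ be a nonzero rational section of $\omega^2$. Then $f^{-1}\xi$ maps rational functions on $Y$, and the functions $f^{-1}\wp(\beta_i(u))$, to rational functions on $X$. The function field of $X$ is a finite extension of the field these generate, so it is preserved by $f^{-1}\xi$. Hence $\xi$ is algebraic.

For the last assertion write an element of $R_k$, locally on $Y$, as $fa$ with $f$ a section of $\omega^k$ and $a$ a function. Then $\delta_k(fa)=(D_kf)a+\frac1{2\pi i}f\,\xi a$.
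\end{proof}

\begin{para}
By Lemmas \ref{lem:unit} and \ref{lem:xi} the functions
\[
P=\frac1{2\pi i}\,\xi(\log F),\qquad Q=\frac1{4\pi^2}\sum_{i=1}^r\wp(\beta_i(u))
\]
belong to $R_2$. Define
\begin{equation}\label{eq:nabla}
\nabla:R_k[\alpha]\to R_{k+2}[\alpha],\qquad\nabla a=\delta_ka+(\alpha P-Q)a .
\end{equation}
Put $\dv\xi=-\frac1{2\pi i}\sum_i\zeta'(\beta_i(u))$. The last formula in \eqref{eq:zeta} gives $\frac1{2\pi i}\dv\xi=-Q-\frac r{12}E_2$. Therefore
\begin{equation}\label{eq:nabla2}
\nabla a=\frac1{2\pi i}\bigl(\xi a+\alpha a\,\xi(\log F)+a\dv\xi\bigr)-\frac{k-r}{12}E_2\,a .
\end{equation}
\end{para}

\begin{prop}\label{prop:conn}\hfill
\begin{enumerate}
\item For $a\in R_k[\alpha]$ we have $D_k\varphi(a)=\varphi(\nabla a)$.
\item The operator $\nabla$ descends to a map $H_k\to H_{k+2}$. Under \eqref{eq:HU} it is the tensor product of the Gauss--Manin connection on $\cH_U$ and the connection $D_{k-r}$ on $\omega^{k-r}$.
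\end{enumerate}
\end{prop}

\begin{proof}
We have
\[
\bigl(\xi a+\alpha a\,\xi(\log F)+a\dv\xi\bigr)F^\alpha=\partial_\tau(aF^\alpha)-\frac1{2\pi i}\sum_i\partial_i\bigl(\zeta(\beta_i(u))\,aF^\alpha\bigr).
\]
The functions $\zeta(\beta_i(u))$ are $\Lambda$-periodic, and their poles on $\ft$ lie along walls. So for large $\re\alpha$ the last sum integrates to zero. By \eqref{eq:nabla2} we obtain $\varphi(\nabla a)=\eta^{2r}D_{k-r}\int aF^\alpha du$. Since $D_k\circ\eta^{2r}=\eta^{2r}\circ D_{k-r}$, this proves (1).

The Gauss--Manin derivative of a relative $r$-form is computed by lifting it to an absolute form $\Omega$, contracting $d_\alpha\Omega$ with a lift of a vector field on the base, and restricting to the fibres. Let $k=r$, and take the lift $\Omega$ of $a\,du$ with $\iota_\xi\Omega=0$. It is algebraic by Lemma \ref{lem:xi}. By Cartan's formula,
\[
\iota_\xi d_\alpha\Omega=\mathcal L_\xi\Omega+\alpha\,\xi(\log F)\,\Omega ,
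\]
and by \eqref{eq:nabla2} this restricts to $2\pi i(\nabla a)\,du$ on the fibres. This proves (2) for $k=r$, and the computation is local on $Y$. The general case follows from $\nabla(fa)=(D_{k-r}f)a+f\nabla a$, where $f$ is a local section of $\omega^{k-r}$ and $a$ has weight $r$.
\end{proof}

\section{Modularity}\label{sec:modularity}

The module $\bigoplus H_k$ allows poles of any order along $\cD$ and at the cusps, so it is too large for Lemma \ref{lem:noeth}. We show that the successive derivatives of the class of $1$ remain in a finitely generated submodule.

\begin{prop}\label{prop:finite}
There is a finitely generated graded $A$-submodule $K\subset\bigoplus_{k\geq0}H_k$ which contains the class of $1\in R_0$ and satisfies $\nabla K\subset K$.
\end{prop}

\begin{proof}
Take $p:\bar X\to S$ as in Proposition \ref{prop:model}. The quotient
\[
\Omega^1_p=\Omega^1_{\bar X}(\log\bar\cD)\big/p^*\Omega^1_S(\log S_\infty)
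\]
is locally free of rank $r$. Let $\Omega^i_p$ be its exterior powers. By Lemma \ref{lem:unit}, $d\log F$ is a closed global section of $\Omega^1_{\bar X}(\log\bar\cD)$. As $S$ is a curve, we have an exact sequence of complexes with differential $d_\alpha$,
\begin{equation}\label{eq:ses}
0\to p^*\Omega^1_S(\log S_\infty)\otimes\Omega_p^{\bullet-1}[\alpha]\to\Omega^\bullet_{\bar X}(\log\bar\cD)[\alpha]\to\Omega^\bullet_p[\alpha]\to0 .
\end{equation}
Put $\cH=R^rp_*\bigl(\Omega_p^\bullet[\alpha],d_\alpha\bigr)$.

The differential of $\Omega^\bullet_p[\alpha]$ is $\cO_S[\alpha]$-linear. So $\cH$ is the abutment in degree $r$ of a spectral sequence of $\cO_S[\alpha]$-modules with first page $(R^lp_*\Omega^i_p)\otimes\C[\alpha]$. Since $p$ is proper these are coherent $\cO_S[\alpha]$-modules, and hence so is $\cH$. We may thus view $\cH$ as a coherent sheaf on $S\times\operatorname{Spec}\C[\alpha]$.

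The connecting homomorphism of \eqref{eq:ses} is a $\C[\alpha]$-linear map
\[
\cH\to\Omega^1_S(\log S_\infty)\otimes\cH=\cH\otimes\omega^2 .
\]
It satisfies the Leibniz rule, because $d_\alpha(h\Omega)=dh\wedge\Omega+h\,d_\alpha\Omega$ for $h\in\cO_S$. It is the logarithmic Gauss--Manin connection \cite{KO,Ka}. The restriction of \eqref{eq:ses} to $U$ is the sequence defining the Gauss--Manin connection on $\cH_U$. Therefore restriction of forms gives a horizontal map $\cH|_Y\to\cH_U$.

The relative form $du$ is regular on $X$, with coefficients in $\omega^{-r}$. By Proposition \ref{prop:model}(1) it defines a section $s$ of $\cH\otimes\omega^{-r}$ over $Y$, whose image in $H_0$ is the class of $1$. Choose $m$ such that $s$ extends to a global section of $\cH(mS_\infty)\otimes\omega^{-r}$, and put
\[
\widetilde K=\bigoplus_{k\geq0}H^0\bigl(S,\cH(mS_\infty)\otimes\omega^{k-r}\bigr).
\]
As $\omega$ is ample, Serre's theorem shows that $\widetilde K$ is finitely generated over $M_*(N)[\alpha]$. By \ref{no:curve} it is then finitely generated over $A$. The connections on $\cH$, on $\cO_S(mS_\infty)$ and on $\omega^{k-r}$ all have logarithmic poles, so their tensor product maps $\widetilde K_k$ to $\widetilde K_{k+2}$. By Proposition \ref{prop:conn}(2), the image $K$ of $\widetilde K$ in $\bigoplus H_k$ has the required properties.
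\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma \ref{lem:noeth} to the classes of $\nabla^m1$ in $K_{2m}$. We obtain $n$ and $f_j\in A_{2j}$ such that
\[
\nabla^n1+f_1\nabla^{n-1}1+\dots+f_n\in O_{2n}.
\]
By Proposition \ref{prop:conn}(1) we have $\varphi(\nabla^m1)=D^mZ$. So Proposition \ref{prop:kill} gives \eqref{eq:main} for large $\re\alpha$. The left side of \eqref{eq:main} is holomorphic for $\re\alpha>0$, which proves (1). Part (2) follows because $Z(\tau,1)=|W|\,\cI(\tau)$. The holomorphic solutions of \eqref{eq:main} on $\HH$ form a space of dimension $n$, which is stable under $\tau\mapsto\gamma\tau$. This proves (3).
\end{proof}

\begin{para}
Write $Z=q^{r/12+\kappa\alpha}\sum_{m\geq0}a_m(\alpha)q^{m/2}$. Equation \eqref{eq:main} is a sequence of finite linear relations among the $a_m(\alpha)$, with coefficients polynomial in $\alpha$. It therefore remains valid, as an identity of formal series, wherever the ratios $a_m/a_0$ can all be continued analytically. This covers the specialisations of the normalised series to negative $\alpha$ considered in \cite{Deb}.
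\end{para}

\section{Examples}\label{sec:examples}

\begin{para}
Let $G=SU(2)$ and let $M$ be eight copies of $\C^2$. Then $F=\vt_1(2u)^2/\vt_4(u)^8$, which is a constant multiple of $\wp'(u+\tau/2)^2/\eta^{12}$. Here an equation of the form \eqref{eq:main} is known \cite{DR,CMS}:
\[
D^2Z=\frac{36\alpha^2-1}{144}\,E_4\,Z .
\]
Its exponents are $\frac1{12}\pm\frac\alpha2$, and the larger one is $r/12+\kappa\alpha$.
\end{para}

\begin{para}
For any $G$ the representation $M=\fg\oplus\fg^*$ is conformal and describes $\mathcal N=4$ Yang--Mills theory. Theorem A thus applies to these theories for all gauge groups, including the exceptional ones. It also applies to all conformal quivers, with or without half-hypermultiplets.
\end{para}

\begin{para}
The class $\mathcal S$ theory of type $A_1$ and genus two, without punctures, has normalised index
\[
\eta^2\sum_{n\geq1}\frac{q^n}{(1-q^n)^2}=\frac{\eta^2(1-E_2)}{24}.
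\]
The two terms have weights $1$ and $3$. So mixed weights cannot be avoided in Theorem B.
\end{para}

\appendix
\section{Closed forms and theories of class $\mathcal S$}

\begin{para}
Let $\cK$ be the algebra spanned by the functions $fE_2^l$, where $l\geq0$ and $f$ is a modular form of some weight $k\in\Z$ for some $\Gamma(N)$, holomorphic on $\HH$ and meromorphic at the cusps. Its elements are the weakly holomorphic quasimodular forms of mixed weight. Let $\cK^n$ be the span of those $fE_2^l$ with $k+l\geq n$. This is a decreasing filtration with $\cK^n\cK^m\subset\cK^{n+m}$. Modular units lie in $\cK^0$, and $\eta^{2n}\in\cK^n$ for all $n\in\Z$.
\end{para}

\begin{lem}\label{lem:mlde}
Every element of $\cK^0$ satisfies a monic modular differential equation.
\end{lem}

\begin{proof}
Consider first one term $f_0E_2^{l_0}$, with $f_0$ of weight $k_0$ and $k_0+l_0\geq0$. Put $d=k_0+2l_0$, so that $l_0\leq d$. Choose $m$ with $f_0\in\Delta^{-m}M_*(N)$, where $\Delta=\eta^{24}$. Consider the finitely generated $\C[E_4,E_6]$-module
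\[
K=\bigoplus_{l=0}^dE_2^l\,\Delta^{-m}M_*(N),
\]
in which $fE_2^l$, with $f$ of weight $k$, is given degree $k+2l-d$. The Serre derivative preserves $\Delta^{-m}M_*(N)$. If $fE_2^l$ has degree $2n$, Ramanujan's identity for the derivative of $E_2$ gives
\[
D_{2n}(fE_2^l)=(D_kf)E_2^l+\frac{d-l}{12}fE_2^{l+1}-\frac l{12}E_4fE_2^{l-1}.
\]
The middle term vanishes for $l=d$. Hence $D_{2n}K_{2n}\subset K_{2n+2}$, and $D^n(f_0E_2^{l_0})\in K_{2n}$ for all $n$. For a finite sum of terms, take the direct sum of the corresponding modules and apply Lemma \ref{lem:noeth} to the tuples of $n$-th derivatives.
\end{proof}

\begin{para}\label{no:Q}
An \emph{affine form} in $u=(u_1,\dots,u_d)$ will mean $\ell=\lambda(u)+a+b\tau$, where $\lambda$ is linear with rational coefficients and $a,b\in\Q$. Put
\[
\vt_\ell(u)=e^{2\pi ib\lambda(u)}q^{b^2/2}\vt_1(\ell).
\]
A \emph{balanced product} is a function $\prod_j\vt_{\ell_j}^{m_j}$ with $m_j\in\Z$, $\lambda_j\neq0$ and $\sum_jm_j\lambda_j^2=0$. By \eqref{eq:ell} it is periodic under $L\Z^d+L\tau\Z^d$ for some integer $L>0$.

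Let $\cQ_d^+$ be the algebra generated by $\cK^0$ and the functions $\zeta^{(k)}(\ell)$, with $k\geq0$ and $\lambda\neq0$. Let $\cQ_d$ be the algebra generated by $\cQ_d^+$, $\cK$ and the balanced products. We call the elements of $\cQ_d$ \emph{quasi-Jacobi forms}. They are versions, in several variables and of mixed weight and higher level, of the forms of Libgober \cite{Lib}. We have $\cQ_0=\cK$ and $\cQ_0^+=\cK^0$.
\end{para}

\begin{lem}\label{lem:laurent}\hfill
\begin{enumerate}
\item Let $\ell_0$ be an affine form in $u'=(u_2,\dots,u_d)$. Under the substitution $u_1=\ell_0(u')+\epsilon$, an element of $\cQ_d$ has a Laurent expansion in $\epsilon$ with coefficients in $\cQ_{d-1}$. The same holds for $\cQ^+$.
\item The coefficient of $\epsilon^n$ in the Laurent expansion at $\epsilon=0$ of an element of $\cQ_1^+$ lies in $\cK^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are compatible with products, so it is enough to check generators. The substitution turns $\ell$ into $\ell'(u')+c\epsilon$, where $c=\lambda(1,0,\dots,0)$ and $\ell'$ is an affine form with linear part $\lambda'$.

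Consider $\zeta^{(k)}(\ell)$. If $\lambda'\neq0$, the coefficients are multiples of the $\zeta^{(k+n)}(\ell')$. Suppose $\lambda'=0$. If $\ell'\notin\Z+\tau\Z$, the coefficient of $\epsilon^n$ is a multiple of $\zeta^{(k+n)}(\ell')$, which lies in $\cK^{k+n}$ by \eqref{eq:zeta} and \ref{no:torsion}. If $\ell'\in\Z+\tau\Z$, this coefficient is a constant for $n<0$. For $n\geq0$ it is a constant multiple of $E_{k+n+1}$ or zero, except that for $k=n=0$ it is a constant. In each case it lies in $\cK^0\cap\cK^n$. This proves (2), and (1) for $\cQ^+$.

Now consider a balanced product. Its logarithmic derivative in $\epsilon$ is $\sum m_jc_j(\zeta(\ell_j)+2\pi ib_j)$. This has at most a simple pole with constant residue, and its coefficients lie in $\cQ_{d-1}^+$. So it suffices to treat the leading coefficient of the product. Let $b_0$ be the coefficient of $\tau$ in $\ell_0$. At $\epsilon=0$ we have
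\[
\vt_{\ell_j}=\text{const}\cdot e^{-2\pi ib_0c_j\lambda_j'(u')}\,q^{-b_0^2c_j^2/2}\,\vt_{\ell_j'} .
\]
If $\ell_j'\in\Z+\tau\Z$ both sides vanish, and the same formula gives the coefficient of $\epsilon$ when $\vt_{\ell'_j}$ is replaced by $\eta^2$. Balancing implies that $\sum m_jc_j\lambda_j'$, $\sum m_jc_j^2$ and $\sum m_j\lambda_j'^2$ all vanish. So the exponential factors cancel, and the factors with $\lambda'_j\neq0$ form a balanced product. The remaining factors are modular units and powers of $\eta^2$.
\end{proof}

\begin{prop}\label{prop:mean}
Let $f\in\cQ_d$ be holomorphic near $\R^d\times\HH$, and let $e\leq d$. The mean value of $f$ over $(u_1,\dots,u_e)\in\R^e$ is an element of $\cQ_{d-e}$. If $f\in\cQ_d^+$ then it is an element of $\cQ^+_{d-e}$.
\end{prop}

\begin{proof}
The poles of $f$ lie on a locally finite family of hyperplanes $\ell=0$, and by hypothesis those which occur have $b\neq0$. So $f$ is holomorphic on $\R^d+\tau y$ for all $y$ in a ball about $0$, which is independent of $\tau$. Choose $y$ in this ball with $1,y_1,\dots,y_d$ linearly independent over $\Q$. By Cauchy's theorem and analytic continuation in the remaining variables, we may compute on the slice $\R^d+\tau y$. Every element of $\cQ_d$ is holomorphic and periodic on this slice. By induction it suffices to show that, for any $f\in\cQ_d$ (resp. $\cQ_d^+$), the mean over $u_1\in\R+\tau y_1$ agrees with an element of $\cQ_{d-1}$ (resp. $\cQ_{d-1}^+$) for $u'\in\R^{d-1}+\tau y'$.

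Let $\sigma$ be the shift $u_1\mapsto u_1+L\tau$. For a sufficiently divisible integer $L$, all generators occurring in $f$ have period $L$ in $u_1$. Moreover they are fixed by $\sigma$, except that $\sigma$ adds a constant to each $\zeta(\ell)$. The function $T=-\zeta(u_1/L)/2\pi i$ has period $L$ and satisfies $\sigma T=T+1$. Subtracting a multiple of $T$ from each $\zeta(\ell)$, we can write $f=\sum_kf_kT^k$ with $\sigma f_k=f_k$. Let $B_k$ be the Bernoulli polynomials and put
\[
h=\sum_k\frac{f_k\,B_{k+1}(T)}{k+1}.
\]
Then $h$ lies in the same algebra as $f$, has period $L$, and satisfies $\sigma h-h=f$.

For fixed $u'$ on the slice, the poles of $h$ in $u_1$ are among the points $\ell_0(u')$, where $\ell_0=\lambda_0+a_0+b_0\tau$ runs over finitely many classes of affine forms modulo $L\Z+L\tau\Z$. Such a point lies on the line $\R+\tau(\lambda_0(y')+b_0)$. By the choice of $y$, distinct forms give distinct points, and none lies on the lines $\R+\tau y_1$ and $\R+\tau(y_1+L)$. The residue theorem on the cylinder between these two lines gives
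\[
\int_0^Lf(x+\tau y_1,u')\,dx=-2\pi i\sum_{\ell_0}\res_{u_1=\ell_0(u')}h .
\]
The sum is over the forms $\ell_0$, modulo $L\Z$, with $y_1<\lambda_0(y')+b_0<y_1+L$. This finite set depends neither on $\tau$ nor on the point $u'$ of the slice. Lemma \ref{lem:laurent}(1) completes the proof.
\end{proof}

\begin{para}
We prove Theorem B(1). Let $T_F$ be a compact torus of symplectic automorphisms of $M$ commuting with $G$, with Lie algebra $\ft_F$. Regard $\Psi$ as the multiset of weights $\mu(u,v)$ on $\ft\oplus\ft_F$. The flavoured index $\cI(v,\tau)$ is defined by \eqref{eq:index} and \eqref{eq:Ftheta}, with $\mu(u)$ replaced by $\mu(u,v)$. Put
\[
\Theta(v)=\prod_{\mu\in\Psi_+}\vt_4(\mu(0,v)).
\]
The quadratic form attached to the product of $\Theta$ and the integrand is
\[
2\sum_{\beta>0}\beta(u)^2-\sum_{\mu\in\Psi_+}\bigl(\mu(u,v)^2-\mu(0,v)^2\bigr)=-\tr_M(uv).
\]
This vanishes, because $u\mapsto\tr_M(uv)$ is a character of the semisimple Lie algebra of $G$. So the product is a balanced product times a modular unit. It is holomorphic for real $u$ and $v$. Proposition \ref{prop:mean} shows that $\Theta(v)\,\cI(v,\tau)\in\cQ_{\dim T_F}$. Taking $T_F$ trivial gives $\cI\in\cK$. \qed
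\end{para}

\begin{para}
We recall the index in class $\mathcal S$ \cite{GRRY,BPRR}. Let $\fg$ be a simple simply laced Lie algebra of rank $r$, with weight lattice $\mathsf P$, dominant weights $\mathsf P_+$ and irreducible characters $\chi_\lambda$. A regular puncture is given by an $\mathfrak{sl}_2$-triple $(e,2x,f)$ with $x$ dominant. The principal triple, for which $x=\rho^\vee$, gives the trivial puncture. Let $\fg_j$ be the $j$-eigenspace of $x$, and let $d_j$ be the multiplicity in $\fg$ of the representation of spin $j$. Put
\[
\psi^x_\lambda=\frac{\chi_\lambda(q^x)}{\prod_j(q^{j+1};q)^{d_j}},\qquad C(x)=\dim\fg_0-\tfrac12\dim\fg_{1/2}+24\rho(x).
\]
For genus $g$ and punctures $x_1,\dots,x_s$, put $m=2g-2+s$ and $C=\sum_iC(x_i)-mC(\rho^\vee)$. The normalised index is
\begin{equation}\label{eq:classS}
\cI=q^{-C/24}\sum_{\lambda\in\mathsf P_+}\bigl(\psi_\lambda^{\rho^\vee}\bigr)^{-m}\prod_{i=1}^s\psi^{x_i}_\lambda .
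\end{equation}
We impose the usual condition that the terms with $\lambda\neq0$ begin at a higher power of $q$ than the term $\lambda=0$:
\begin{equation}\label{eq:good}
\lambda\Bigl(m\rho^\vee-\sum_ix_i\Bigr)>0\qquad\text{for all }0\neq\lambda\in\mathsf P_+ .
\end{equation}
It implies $m\geq1$. Each $\rho^\vee-x_i$ is dominant, and the inverse Cartan matrix has positive entries. So \eqref{eq:good} holds if $g\geq2$, and if $g=1$ and some $x_i\neq\rho^\vee$.

For a regular weight $\nu$ put
\[
B(\nu)=\prod_{\beta>0}\bigl(q^{-\nu(\beta^\vee)/2}-q^{\nu(\beta^\vee)/2}\bigr).
\]
\end{para}

\begin{lem}\label{lem:sum}
Let $m\geq1$, and let $\pi$ be a homogeneous polynomial of degree $n$ on $\mathsf P\otimes\C$. Let $x$ be a rational coweight such that $\nu(x)<\frac m2\sum_{\beta>0}|\nu(\beta^\vee)|$ for all nonzero $\nu\in\mathsf P\otimes\R$. Then the sum
\[
\sum_{\nu\in\mathsf P\text{ regular}}\pi(\nu)\,q^{\nu(x)}B(\nu)^{-m}
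\]
converges absolutely and lies in $\cK^n$.
\end{lem}

\begin{proof}
We may assume $\pi(\nu)=\nu(\theta)^n$ for a rational coweight $\theta$, since such powers span. Let $b_1,\dots,b_t$ be the positive coroots, each listed $m$ times. Let $\mathrm{pr}$ be the surjection from $\Z^t$ to the coroot lattice sending the $j$-th basis vector to $b_j$, and let $\Lambda_0$ be its kernel.

The function $\frac m2\sum_{\beta>0}|\nu(\beta^\vee)|$ is the support function of $\mathrm{pr}([-\frac12,\frac12]^t)$. By hypothesis $x$ is an interior point of this polytope. Hence $x=\mathrm{pr}(y)$ for some $y\in\Q^t$ with all $|y_j|<\frac12$. Write also $\theta=\mathrm{pr}(\theta')$ with $\theta'\in\Q^t$.

For $|\operatorname{Im}v|<\frac12\operatorname{Im}\tau$ we have the absolutely convergent expansion
\[
k(v):=\frac i{2\pi}\Bigl(\zeta\bigl(v+\tfrac\tau2\bigr)+\pi i\Bigr)=\sum_{l\neq0}\frac{e^{2\pi ilv}}{q^{-l/2}-q^{l/2}} .
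\]
The function $\prod_jk(w_j+\epsilon\theta_j'+\tau y_j)$ of $(w,\epsilon)\in(\Lambda_0\otimes\C)\times\C$ belongs to $\cQ^+$, and is holomorphic for real $w$ and $\epsilon$. Taking its mean over $w\in\Lambda_0\otimes\R$ selects the Fourier modes $l\in\Z^t$ orthogonal to $\Lambda_0$ with all $l_j\neq0$. These are the vectors $l_j=\nu(b_j)$ with $\nu\in\mathsf P$ regular. By Proposition \ref{prop:mean},
\[
\sum_{\nu\text{ regular}}e^{2\pi i\epsilon\nu(\theta)}q^{\nu(x)}B(\nu)^{-m}\in\cQ_1^+ .
\]
Take the coefficient of $\epsilon^n$ and apply Lemma \ref{lem:laurent}(2).
\end{proof}

\begin{para}
We prove Theorem B(2). For a puncture $x$ let $\pi_x(\nu)$ be the product of the $\nu(\beta^\vee)$ over the positive roots with $\beta(x)=0$. Let $n_x$ be its degree, so that $\dim\fg_0=r+2n_x$. Multiply Weyl's character formula by its denominator, differentiate once along each of these coroots, and evaluate at $q^x$. With $\nu=\lambda+\rho$ we obtain
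\[
\chi_\lambda(q^x)=\text{const}\cdot\frac{q^{\rho(x)}\,A_x(\nu)}{\prod_{j>0}(1-q^j)^{\dim\fg_j}},\qquad A_x(\nu)=\sum_{w\in W}\det(w)\,\pi_x(w\nu)\,q^{(w\nu)(x)},
\]
where the constant is nonzero and independent of $\lambda$. For $j\geq0$ we have $\dim\fg_j=d_j+d_{j+1}+\cdots$. It follows that
\[
\prod_{j\geq0}(q^{j+1};q)^{d_j}\prod_{j>0}(1-q^j)^{\dim\fg_j}=(q;q)^{\dim\fg_0}(q^{1/2};q)^{\dim\fg_{1/2}} .
\]
Therefore
\[
q^{-C(x)/24}\psi_\lambda^x=\text{const}\cdot\eta^{-r-2n_x}\,\vt_4(0)^{-\frac12\dim\fg_{1/2}}\,A_x(\nu).
\]
Here $\dim\fg_{1/2}$ is even and $\vt_4(0)$ is a modular unit. By the denominator formula, $A_{\rho^\vee}=\pm B$.

Put $n=\sum_in_{x_i}$. We conclude that \eqref{eq:classS} is a modular unit times
\[
\eta^{2r(g-1)-2n}\sum_{\nu\in\rho+\mathsf P_+}B(\nu)^{-m}\prod_{i=1}^sA_{x_i}(\nu).
\]
The functions $B$ and $A_{x_i}$ are alternating under $W$, and $m-s$ is even. So the summand is $W$-invariant, and up to the factor $|W|$ we may sum over all regular $\nu\in\mathsf P$.

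Expanding the $A_{x_i}$ gives finitely many sums as in Lemma \ref{lem:sum}, with polynomials of degree $n$ and with $x=\sum_iw_i^{-1}x_i$. Let $\nu^+$ be the dominant conjugate of $\nu\neq0$. By \eqref{eq:good},
\[
\nu(x)\leq\sum_i\nu^+(x_i)<m\,\nu^+(\rho^\vee)=\frac m2\sum_{\beta>0}|\nu(\beta^\vee)| ,
\]
so the lemma applies. Hence $\cI\in\cK^{r(g-1)-n}\cK^n\subset\cK^{r(g-1)}$. If $g\geq1$ this is contained in $\cK^0$, and Lemma \ref{lem:mlde} gives the differential equation. \qed
\end{para}

\end{document}
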